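\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{setting}{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\KK}{\mathbb K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{A direct proof of the core formula\\
for modules of projective dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corso, Polini and Ulrich characterized when the core of a module of
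projective dimension one is the product of the module with a Fitting ideal.
We derive their theorem directly from a presentation matrix. The argument
works over Cohen--Macaulay rings that need not be Gorenstein.

\medskip
\noindent\emph{Mathematics Subject Classification:} Primary 13A30;
Secondary 13B21, 13C10, 13D02.
\end{abstract}

\section{Introduction}

A {\it reduction} of an ideal or a module is a submodule over which its Rees
algebra is integral. There are usually infinitely many reductions, so their
intersection, the {\it core}, is hard to compute from the definition. The
notion goes back to D. Rees and J. Sally \cite{RS}. The first closed formulas
were found over two-dimensional regular local rings, by C. Huneke and
I. Swanson \cite{HS} for integrally closed ideals and by R. Mohan \cite{M}
for integrally closed modules.

A. Corso, C. Polini and B. Ulrich \cite[2.4]{CPU3} extended these formulas to
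arbitrary dimension. They consider a torsionfree module $E$ of projective
dimension one over a local Gorenstein ring with infinite residue field. If
$E$ has rank $e$ and analytic spread $\ell$ and satisfies $G_{\ell-e+1}$,
they prove that six conditions are equivalent, among them the bound
$r(E)\le\ell-e$ on the reduction number and the equality
\[
\core(E)=\Fitt_\ell(E)\cdot E .
\]

Their proof is an induction on the rank. The inductive step needs superficial
elements for modules, together with a Cohen--Macaulayness criterion for the
Rees algebra and a computation of its canonical module, both due to A. Simis,
B. Ulrich and W.V. Vasconcelos \cite{SUV}. The rank one case is quoted from
\cite{CPU2}. It depends in turn on residual intersections, on the
multiplicity estimates of \cite{CPU1}, and on the theory of the expected
reduction number \cite{U,PU}. A. Costantini, L. Fouli and J. Hong \cite{CFH}
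have since carried part of the theorem over to certain orientable modules,
again by induction on the rank over a Gorenstein ring.

The purpose of this note is to prove the whole theorem, rank one included,
without any of these tools. Beyond the basic facts on reductions and on
Cohen--Macaulay rings, we quote only the acyclicity lemma and the exactness
of the complexes of Eagon--Northcott type. The Gorenstein hypothesis turns
out to be unnecessary. For ideals, this was known for the equivalence of
conditions (a), (b) and (d) of Theorem~\ref{main}; see \cite[2.6(1)]{CPU2}.

The proof has two steps. First we move a minimal reduction $U$ in a pencil
and differentiate with respect to the parameter. This shows that
$\core(E)\subset(U:E)U$, whatever the reduction number is. Then we compare
the Koszul complexes attached to presentations of $E$ and $E/U$ in the single
degree $\ell-e+1$. This turns the bound on the reduction number into an
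identity in an exterior algebra, which is then compared with the Fitting
ideal and with the equality $(U:E)E=(U:E)U$.

\section{The main result}

We first fix terminology. Let $(R,\fm)$ be a Noetherian local ring with
infinite residue field and let $E$ be a finitely generated $R$-module of rank
$e>0$. Write $\cS(E)=\bigoplus_j\cS_j(E)$ for its symmetric algebra and
$\tau_j$ for the torsion submodule of $\cS_j(E)$. The {\it Rees algebra} is
$\cR(E)=\bigoplus_j\cS_j(E)/\tau_j$. A submodule $U\subset E$ is a
{\it reduction} if $\cR(E)_{r+1}=U\cR(E)_r$ for some $r\ge0$, and $r_U(E)$
denotes the smallest such $r$. Since $\cS(E/U)=\cS(E)/U\cS(E)$, for $j\ge1$
we have
\begin{equation}\label{red}
r_U(E)<j\quad\Longleftrightarrow\quad
\tau_j\longrightarrow\cS_j(E/U)\ \text{ is surjective.}
\end{equation}
The {\it analytic spread} is $\ell=\dim\cR(E)/\fm\cR(E)$; it is at least $e$.
Every reduction contains a minimal one. The minimal reductions are exactly
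the reductions generated by $\ell$ elements, and such $\ell$ elements are
part of a minimal generating set of $E$. The least value of $r_U(E)$ on
minimal reductions is the {\it reduction number} $r(E)$, and their
intersection is $\core(E)$. Condition $G_s$ asks that
$\mu(E_\fp)\le\hgt\fp+e-1$ for all primes $\fp$ with $0<\hgt\fp<s$. Colons
are taken in $R$, and $(-)^*$ denotes $R$-duals.

A property holds for {\it general} $c\in R$ if it holds outside finitely many
residue classes modulo $\fm$. We shall use the following remark twice.
\begin{itemize}
\item[(O)] Let $H$ be a finitely generated $R$-module and
$f_1,\dots,f_q\in H[T]$. If $f_1(c),\dots,f_q(c)$ generate $H$ for one
$c\in R$, then they do so for general $c$.
\end{itemize}
Indeed, by Nakayama's lemma the condition says that some maximal minor of a
fixed matrix over $(R/\fm)[T]$ does not vanish at the residue of $c$.

Next we describe the complexes we need. Let $\Lambda=\bigoplus_i\Lambda_i$ be
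the exterior algebra on $\Lambda_1=(R^m)^*$, with products written by
juxtaposition, and identify $\Lambda_m$ with $R$. Let $\psi$ be a $t\times m$
matrix with rows $\beta_1,\dots,\beta_t\in\Lambda_1$, and set
$\beta=\beta_1\cdots\beta_t$. The coordinates of $\beta$ are the $t\times t$
minors of $\psi$. The $m$ entries of $(Y_1,\dots,Y_t)\psi$ are linear forms
in $P=R[Y_1,\dots,Y_t]$, and we let
\[
\KK_j(\psi):\qquad\textstyle
0\to\bigwedge^jR^m\to\bigwedge^{j-1}R^m\otimes P_1\to\cdots\to
R^m\otimes P_{j-1}\to P_j
\]
be the degree $j$ part of their Koszul complex. Its zeroth homology is
$\cS_j(\coker\psi)$, and the dual of its leftmost map is
\begin{equation}\label{last}
\Lambda_{j-1}^{\oplus t}\longrightarrow\Lambda_j,\qquad
(w_1,\dots,w_t)\longmapsto\beta_1w_1+\dots+\beta_tw_t .
\end{equation}
The two classical results that we quote are the following.
\begin{itemize}
\item[(AL)] {\it The acyclicity lemma} \cite[1.8]{PS}. A complex
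$0\to C_s\to\dots\to C_0$ of finite free modules is acyclic if it is acyclic
locally at every prime $\fp$ with $\operatorname{depth}R_\fp<s$.

\item[(EN)] {\it The complexes of Eagon--Northcott type}
\cite[Section A2.6, Theorem A2.10]{E}. Suppose $1\le t\le m$ and that
$I_t(\psi)$ is a proper ideal of grade at least $s=m-t+1$. For $1\le j\le s$,
the module $\cS_j(\coker\psi)$ is perfect of grade $s$. It has a free
resolution of length $s$ that agrees with $\KK_j(\psi)$ in homological
degrees $\le j$. If $j<s$, the next map in this resolution,
$\bigwedge^{j+t}R^m\to\bigwedge^jR^m$, is dual to multiplication by $\beta$.
\end{itemize}

The notation below is in force in all four lemmas.

\begin{setting}
The ring $R$ is Cohen--Macaulay, $s=\ell-e+1$, and $E$ has projective
dimension one, satisfies $G_s$, and is torsionfree locally in codimension
$1$. We assume that $t=\mu(E)-\ell$ is positive. Let
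$U=Rx_1+\dots+Rx_\ell$ be any minimal reduction of $E$, and put
\[
N=E/U,\qquad K=U:E,\qquad F=\Fitt_\ell(E).
\]
Choose minimal generators $x_1,\dots,x_\ell,y_1,\dots,y_t$ of $E$. Their
relations form a free module of rank $m=\ell+t-e=t+s-1$. Let $\varphi$ be the
resulting $(\ell+t)\times m$ presentation matrix, with rows
$\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_t$. The last $t$ rows form a
matrix $\psi$ presenting $N$. Thus
\[
\Fitt_0(N)=I_t(\psi)\subset I_t(\varphi)=F\subset\fm .
\]
\end{setting}

The first lemma collects known facts; compare \cite[Proposition 4]{Avr} for
(a), \cite[3.1]{BE} for the equality $K=\Fitt_0(N)$, and \cite[2.3]{CPU3} for
(c). We prove them here, as each takes only a few lines.

\begin{lemma}\label{basic}
\leavevmode
\begin{itemize}
\item[\rm(a)] One has $\hgt F\ge s$, every $\tau_j$ is supported in $V(F)$,
and $\KK_s(\varphi)$ is a free resolution of $\cS_s(E)$.
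\item[\rm(b)] One has $s\ge2$, and {\rm(EN)} applies to $\psi$. Moreover
$\Ass N=\Min(F)$ and $K=\Fitt_0(N)\subset F$.
\item[\rm(c)] If $\sum a_ix_i\in KU$ with $a_i\in R$, then every $a_i$ lies
in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A prime $\fp$ lies outside $V(F)$ if and only if
$\mu(E_\fp)\le\ell=s+e-1$. By the Auslander--Buchsbaum formula $E$ is free in
codimension $1$. Together with $G_s$ this gives $\hgt F\ge\max\{2,s\}$. It
also follows that $\mu(E_\fp)\le\hgt\fp+e-1$ for every nonminimal prime
$\fp\notin V(F)$.

Write $\cS(E)=R[X_1,\dots,X_\ell,Y_1,\dots,Y_t]/L$, where $L$ is generated by
the $m$ entries of $(X,Y)\varphi$. Let $Q\supset L$ be a prime whose
contraction $\fp$ to $R$ lies outside $V(F)$. In the fiber over $\fp$, the
ideal $L$ contains $m+e-\mu(E_\fp)$ independent linear forms. Hence
\[
\hgt Q\ \ge\ \hgt\fp+m+e-\mu(E_\fp)\ \ge\ m,
\]
and the last inequality is strict unless $\fp$ is minimal. So locally off
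$V(F)$ the ideal $L$ is a complete intersection, in particular unmixed, and
its associated primes contract to minimal primes of $R$. Therefore, locally
off $V(F)$, the Koszul complex is acyclic and $\cS(E)$ is torsionfree. Now
(AL) shows that $\KK_s(\varphi)$ is acyclic.

(b) By (a) and \eqref{red}, $\cS_j(N)$ is supported in $V(F)$ for large $j$,
hence so is $N$. Thus $I_t(\psi)$ and $F$ have the same radical, and (EN)
applies. As $I_t(\psi)$ is a proper ideal of height at least $2$, the matrix
$\psi$ is not square, which means $s\ge2$. The module $N$ is perfect, so it
has no embedded primes and $\Ass N=\Min(F)$. Finally, $K$ annihilates
$\cS_{s-1}(N)$, and hence annihilates
\begin{equation}\label{ext}
\Ext^s_R(\cS_{s-1}(N),R)=\Lambda_m/\beta\Lambda_{s-1}=R/I_t(\psi).
\end{equation}
So $K\subset I_t(\psi)=\Fitt_0(N)\subset K$.

(c) We may assume $\sum a_ix_i=0$. Then
$(a_1,\dots,a_\ell,0,\dots,0)$ lies in $\varphi(\ker\psi)$, and
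$\ker\psi\subset I_t(\psi)R^m=KR^m$ by (EN) with $j=1$.
\end{proof}

The second lemma says that an element common to the general members of a
pencil through $U$ belongs to $U$, and does so to first order. Pencils of
reductions appear in \cite[3.8]{HS} and \cite[2.2]{CPU2}. In \cite[4.5]{CPU1}
the passage from general to arbitrary reductions of an ideal is made by means
of multiplicities.

\begin{lemma}\label{pencil}
Let $v_1,\dots,v_\ell\in E$, and for $c\in R$ set $U_c=\sum_iR(x_i+cv_i)$. If
$z\in U_c$ for general $c$, then there are $a_i\in R$ with
\[
z=\sum a_ix_i\qquad\text{and}\qquad\sum a_iv_i\in U.
\]
\end{lemma}

\begin{proof}
Let $W\subset E[T]$ be the $R[T]$-submodule generated by the elements
$x_i+Tv_i$, and let $\bar z$ be the image of $z$ in $M=E[T]/W$. A prime of
$R[T]$ contains $T-c$ for at most one residue class of $c$. Hence we can
choose $c$ so that $z\in U_c$ and $T-c$ is a nonzerodivisor on
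$M/R[T]\bar z$. The first property gives $\bar z=(T-c)u$ with $u\in M$, and
the second gives $u=g\bar z$ with $g\in R[T]$. Thus $h=1-(T-c)g$ annihilates
$\bar z$. Note that $h\notin\fm R[T]$, because $h(c)=1$.

Now tensor with $R'=R[T]_{(\fm,T)}$, indicating this by a prime. The
extension $R\to R'$ is flat and local, so $\cR(E')=\cR(E)\otimes_RR'$ and
$E'$ is again as in the Setting, with the same $e$ and $\ell$. Since $W'$
reduces to $U$ modulo $T$, Nakayama's lemma shows that $W'$ is a reduction of
$E'$. It has $\ell$ generators, so it is minimal. By Lemma~\ref{basic}(b),
the associated primes of $M'=E'/W'$ are the minimal primes of $FR'$. These
are extended from $R$, so none of them contains $h$. Therefore $z\in W'$.
Reading this modulo $T^2$ we obtain $a_i,b_i\in R$ with
\[
z\equiv\sum(a_i+b_iT)(x_i+Tv_i)\pmod{T^2E[T]}.
\]
Comparing coefficients gives $z=\sum a_ix_i$ and
$\sum a_iv_i=-\sum b_ix_i$.
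\end{proof}

Two choices of pencil yield all that we need to know about varying the
reduction.

\begin{lemma}\label{vary}
\leavevmode
\begin{itemize}
\item[\rm(a)] $\core(E)\subset KU$.
\item[\rm(b)] If $V:E=F$ for some minimal reduction $V$ of $E$, then $K=F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z=\sum d_jx_j\in\core(E)$. Fix an index $i$ and an element $y\in E$,
and take $v_i=y$ and $v_j=0$ for $j\ne i$. For $r=r_U(E)$, the equality
$\cR(E)_{r+1}=U_c\cR(E)_r$ holds when $c=0$, hence for general $c$ by (O).
Thus $z\in U_c$ for general $c$, and Lemma~\ref{pencil} gives
$z=\sum a_jx_j$ with $a_iy\in U$. As $d_i-a_i\in K$ by Lemma~\ref{basic}(c),
we get $d_iy\in U$. Since $y$ was arbitrary, $d_i\in K$.

(b) Choose the $v_i$ so that $U_1=V$, and let $W$ be as in the previous
proof. Because $W$ has $\ell$ generators,
$\Fitt_0(E[T]/W)\subset\Fitt_\ell(E[T])=F[T]$. Setting $T=c$ maps the ideal
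on the left onto $\Fitt_0(E/U_c)$. The latter equals $F$ for $c=1$ by
Lemma~\ref{basic}(b), hence for general $c$ by (O). So $FE\subset U_c$ for
general $c$, and Lemma~\ref{pencil} gives $FE\subset U$. Thus
$F\subset K\subset F$.
\end{proof}

The last lemma brings in the reduction number, and concerns one reduction at
a time. Over Gorenstein rings, the link with Fitting ideals is due to Ulrich
\cite{U} for ideals and to \cite[4.7]{SUV} for modules. Duality for the
symmetric powers of $N$ is classical (see \cite[Example 6.1]{EU}), and the
idea of studying the first torsion of a symmetric algebra by duality goes
back at least to Vasconcelos \cite{V}.

\begin{lemma}\label{dual}
One has the implications
\[
KE=KU\quad\Longrightarrow\quad r_U(E)\le\ell-e\quad\Longrightarrow\quad K=F.
\]
\end{lemma}

\begin{proof}
Write $D=\Ext^s_R(-,R)$. Since $F$ has grade at least $s$, the functor
$\Ext_R^{s-1}(-,R)$ vanishes on finitely generated modules supported in
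$V(F)$. So {\it $D$ turns surjections between such modules into injections.}

Let $A$ and $B$ be the submodules of $\Lambda_1$ spanned by the rows of
$\varphi$ and of $\psi$, respectively. Setting the $X_i$ equal to zero gives
a morphism of resolutions $\rho\colon\KK_s(\varphi)\to\KK_s(\psi)$. It lifts
the natural map $\pi\colon\cS_s(E)\to\cS_s(N)$ and is the identity on
$\bigwedge^sR^m$. By \eqref{last}, $D(\pi)$ is therefore the natural
surjection
\[
\Lambda_s/B\Lambda_{s-1}\longrightarrow\Lambda_s/A\Lambda_{s-1}.
\]
We claim that
\begin{equation}\label{key}
r_U(E)\le\ell-e\quad\Longleftrightarrow\quad A\Lambda_{s-1}=B\Lambda_{s-1}.
\end{equation}
By \eqref{red}, the left side says that $\pi(\tau_s)=\cS_s(N)$. If it holds,
then $D(\pi|_{\tau_s})$ is injective, hence so is $D(\pi)$, and the right
side follows. Conversely, assume the right side. As $\cS_s(N)$ has grade $s$,
the complex $\KK_s(\psi)^*$ is a resolution of $\Lambda_s/B\Lambda_{s-1}$.
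Since $\KK_s(\varphi)^*$ is a complex of free modules, $D(\pi)^{-1}$ lifts to
a morphism $\sigma\colon\KK_s(\varphi)^*\to\KK_s(\psi)^*$. Then
$\sigma\rho^*$ is homotopic to the identity, and so is its dual
$\rho\sigma^*$. Hence $H_0(\sigma^*)$ is a section of $\pi$. Its image lies
in $\tau_s$, because $\cS_s(N)$ is a torsion module. This proves \eqref{key}.

The second implication of the lemma follows at once. Products of graded
submodules of $\Lambda$ commute, so using $A\Lambda_{s-1}=B\Lambda_{s-1}$
repeatedly we obtain, in $\Lambda_m=R$,
\[
F=I_t(\varphi)=A^t\Lambda_{s-1}=B^t\Lambda_{s-1}=I_t(\psi)=K.
\]

For the first implication put
$\gamma_j=(-1)^{t-j}\beta_1\cdots\widehat{\beta_j}\cdots\beta_t$, so that
$\gamma_j\beta_j=\beta$ and $\gamma_j\beta_k=0$ for $k\ne j$. Multiplication
by $y_j$ from $\cS_{s-1}(N)$ to $\cS_s(N)$ lifts to the resolutions in (EN).
In homological degrees less than $s$ we take multiplication by $Y_j$. In
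degree $s$ we take the dual of multiplication by $\gamma_j$, which is
legitimate because the dual square
\[
\begin{CD}
\Lambda_{s-1}^{\oplus t} @>{(\beta_1,\dots,\beta_t)}>> \Lambda_s\\
@V{\mathrm{pr}_j}VV @VV{\gamma_j}V\\
\Lambda_{s-1} @>{\beta}>> \Lambda_m
\end{CD}
\]
commutes. Applying $D$ to the surjection
$(y_1,\dots,y_t)\colon\cS_{s-1}(N)^{\oplus t}\to\cS_s(N)$ and using
\eqref{ext}, we see that the map
\begin{equation}\label{inj}
\Lambda_s/B\Lambda_{s-1}\longrightarrow(R/K)^{\oplus t},\qquad
u\longmapsto(\gamma_1u,\dots,\gamma_tu),
\end{equation}
is injective.

Now assume $KE=KU$ and let $w\in\Lambda_{s-1}$. Since $\varphi$ presents $E$,
we have $\sum_i\alpha_i\otimes x_i+\sum_k\beta_k\otimes y_k=0$ in
$\Lambda_1\otimes E$. Applying the linear form
$\lambda\mapsto\gamma_j\lambda w$ to the first factor gives Cramer's rule,
\[
\sum_i(\gamma_j\alpha_iw)\,x_i=-(\beta w)\,y_j\ \in\ KE=KU.
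\]
By Lemma~\ref{basic}(c), $\gamma_j\alpha_iw\in K$ for all $i$ and $j$. The
injectivity of \eqref{inj} yields $\alpha_iw\in B\Lambda_{s-1}$. Hence
$A\Lambda_{s-1}=B\Lambda_{s-1}$, and \eqref{key} completes the proof.
\end{proof}

The theorem is now a formal consequence of the last two lemmas. For
Gorenstein $R$ it is \cite[2.4]{CPU3}.

\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay local ring whose residue field is infinite.
Suppose that the finitely generated $R$-module $E$ has projective dimension
one, rank $e$ and analytic spread $\ell$, is torsionfree locally in
codimension $1$, and satisfies $G_{\ell-e+1}$. Then these statements are
equivalent:
\begin{itemize}
\item[\rm(a)] some minimal reduction $U$ of $E$ satisfies
$(U:E)E\subset\core(E)$;
\item[\rm(b)] every minimal reduction $U$ of $E$ satisfies
$(U:E)U=(U:E)E=\core(E)$;
\item[\rm(c)] $\core(E)=\Fitt_\ell(E)\cdot E$;
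\item[\rm(d)] the ideal $U:E$ is the same for all minimal reductions $U$ of
$E$;
\item[\rm(e)] every minimal reduction $U$ of $E$ satisfies
$U:E=\Fitt_\ell(E)$;
\item[\rm(f)] $r(E)\le\ell-e$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $e>0$, since a torsion module of projective dimension one is nonzero
at some prime of height one. If $\mu(E)=\ell$, then $E$ is its only
reduction, $\Fitt_\ell(E)=R$ and $r(E)=0$, so all six statements hold. Thus
we may assume that we are in the Setting.

(a) $\Rightarrow$ (f): For $U$ as in (a), Lemma~\ref{vary}(a) gives
$KE\subset\core(E)\subset KU$. Hence $r_U(E)\le\ell-e$ by Lemma~\ref{dual}.

(f) $\Rightarrow$ (e): By Lemma~\ref{dual} the equality in (e) holds for one
minimal reduction. By Lemma~\ref{vary}(b) it holds for all of them.

(d) $\Rightarrow$ (b): By (d), $KE$ lies in every minimal reduction.
Together with Lemma~\ref{vary}(a) this gives
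$KE\subset\core(E)\subset KU\subset KE$.

The implications (e) $\Rightarrow$ (d) and (b) $\Rightarrow$ (a) are trivial,
so all statements other than (c) are equivalent. Finally, (b) and (e)
together give (c), and (c) gives (a) because $K\subset F$.
\end{proof}

The same lemmas show that the conditions can be tested on any one minimal
reduction.

\begin{corollary}
Let $R$ and $E$ be as in Theorem~\ref{main} and fix a minimal reduction $U$
of $E$. Each of the conditions
\[
(U:E)E=(U:E)U,\qquad r_U(E)\le\ell-e,\qquad U:E=\Fitt_\ell(E)
\]
is equivalent to {\rm(a)--(f)}.
\end{corollary}

\begin{proof}
We may assume $\mu(E)>\ell$. The first condition follows from (b), each
implies the next by Lemma~\ref{dual}, and the third implies (e) by
Lemma~\ref{vary}(b).
\end{proof}

We close by removing the Gorenstein hypothesis from the base change result
\cite[2.5]{CPU3}.

\begin{corollary}
Let $R$ and $E$ be as in Theorem~\ref{main}, with $r(E)\le\ell-e$. If
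$R\to S$ is a flat local map to a Cohen--Macaulay local ring, then
$\core(E\otimes_RS)=\core(E)\otimes_RS$.
\end{corollary}

\begin{proof}
By flatness $E\otimes_RS$ inherits the hypotheses of the theorem and
condition (f), with the same $e$ and $\ell$. So both cores are given by (c),
and Fitting ideals commute with base change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr} L. Avramov, Complete intersections and symmetric algebras,
J. Algebra {\bf 73} (1981), 248--263.

\bibitem{BE} D.A. Buchsbaum and D. Eisenbud, What annihilates a module?,
J. Algebra {\bf 47} (1977), 231--243.

\bibitem{CPU1} A. Corso, C. Polini and B. Ulrich, The structure of the core
of ideals, Math. Ann. {\bf 321} (2001), 89--105.

\bibitem{CPU2} A. Corso, C. Polini and B. Ulrich, Core and residual
intersections of ideals, Trans. Amer. Math. Soc. {\bf 354} (2002),
2579--2594.

\bibitem{CPU3} A. Corso, C. Polini and B. Ulrich, Core of projective
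dimension one modules, Manuscripta Math. {\bf 111} (2003), 427--433.

\bibitem{CFH} A. Costantini, L. Fouli and J. Hong, Residual intersections and
core of modules, arXiv:2205.13721.

\bibitem{E} D. Eisenbud, {\it Commutative Algebra with a View Toward
Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, New York,
1995.

\bibitem{EU} D. Eisenbud and B. Ulrich, Duality and socle generators for
residual intersections, arXiv:1309.2050.

\bibitem{HS} C. Huneke and I. Swanson, Cores of ideals in 2-dimensional
regular local rings, Michigan Math. J. {\bf 42} (1995), 193--208.

\bibitem{M} R. Mohan, The core of a module over a two-dimensional regular
local ring, J. Algebra {\bf 189} (1997), 1--22.

\bibitem{PS} C. Peskine and L. Szpiro, Dimension projective finie et
cohomologie locale, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 42} (1973),
47--119.

\bibitem{PU} C. Polini and B. Ulrich, Necessary and sufficient conditions for
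the Cohen--Macaulayness of blowup algebras, Compositio Math. {\bf 119}
(1999), 185--207.

\bibitem{RS} D. Rees and J. Sally, General elements and joint reductions,
Michigan Math. J. {\bf 35} (1988), 241--254.

\bibitem{SUV} A. Simis, B. Ulrich and W.V. Vasconcelos, Rees algebras of
modules, Proc. London Math. Soc. {\bf 87} (2003), 610--646.

\bibitem{U} B. Ulrich, Ideals having the expected reduction number,
Amer. J. Math. {\bf 118} (1996), 17--38.

\bibitem{V} W.V. Vasconcelos, On the equations of Rees algebras,
J. Reine Angew. Math. {\bf 418} (1991), 189--218.

\end{thebibliography}

\end{document}
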